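\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\al}{\alpha}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{A Short Construction of Abstract Young Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Adin, Brenti and Roichman which
describes minimal abstract Young representations of simply laced Coxeter
groups, and of their Hecke algebras, by linear functionals.
\end{abstract}


\section{Introduction}\label{s.intro}

\subsection{Outline}

Given a Coxeter system $(W,S)$, a set $\K\subseteq W$ and a field $F$ of
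characteristic zero, write $V_\K$ for the $F$-vector space with basis
$\{C_w\,|\,w\in\K\}$. Adin, Brenti and Roichman~\cite{ABR} call $(\rho,\K)$
an {\em abstract Young (AY) pair} when $\rho$ is a representation of $W$, or
of its Hecke algebra, on $V_\K$ with the following property.
\begin{itemize}
\item[$(A)$] {\it The generators act by
$$
\rho_s C_w=a_s(w)C_w+b_s(w)C_{ws}\qquad(\forall s\in S,\ w\in\K),
$$
with coefficients in $F$, and $b_s(w)=0$ whenever $ws\notin\K$.}
\end{itemize}
The pair is {\em minimal} if $\K\ne\emptyset$ and the only subsets
$\K'\subseteq\K$ with $V_{\K'}$ invariant are $\emptyset$ and $\K$.

The model is Young's seminormal form, whose diagonal entries are reciprocals
of axial distances. The central theorem of~\cite{ABR} shows that this
pattern persists in every simply laced Coxeter group, finite or not: the
reciprocals of a generic linear functional on the roots are the diagonal
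entries of a minimal AY representation and, under a nonvanishing assumption,
the converse holds as well. The purpose of this note is to prove both
directions, together with their $q$-analogues, by one short argument.

\medskip

The proof in~\cite{ABR} draws on Tits' description of convex sets. It
expands the braid relation into six scalar equations, and examines them for
each way in which a convex set can meet a coset of a dihedral subgroup of
order six. The Hecke algebra then needs a further change of variables.
Closely related representations were constructed by Ram~\cite{Ram} and
Cherednik~\cite{Cher} from affine and double affine Hecke algebras; see
also~\cite{PdA}. Ram's treatment, for finite Weyl groups, is built on
operators $\tau_i$ between weight spaces, whose braid relations are derived
from principal series modules~\cite[Prop.~2.14]{Ram}.

The proof below needs neither Tits' description nor an affine algebra, and
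it does not classify the intersections of $\K$ with cosets. It rests on two
remarks.
\begin{itemize}
\item
The operator $\rho_s-a_s(w)$ sends $C_w$ to a multiple of a single basis
vector. Each defining relation can be written in terms of such operators,
and the braid relations then say only that a product of two or three scalars
does not depend on their order. This gives the construction.
\item
The coefficient of $C_{ws}$ alone, in each defining relation, expresses the
diagonal entries at $ws$ through those at $w$, by the rule according to which
$s$ acts on the simple roots. This gives the converse.
\end{itemize}

The ingredients are not new. The operators $\rho_s-a_s(w)$ are Ram's
$\tau_i$, and the idea of approaching the braid relations through them
belongs to the same theory. Lemma~\ref{t.YB}, which takes the place of the
affine Hecke algebra, is the familiar computation behind the solutions of the
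Yang-Baxter equation due to Yang~\cite{Y} and Jimbo~\cite{J}; for its use in
the symmetric group see~\cite{LLT,La}. Deriving Young's matrices from local
relations is in the spirit of~\cite{OV}. Section~\ref{s.convex} condenses an
argument of~\cite[\S4.1]{ABR}, and the equations of Lemma~\ref{t.local} are a
few of those in~\cite[\S\S5--6]{ABR}. The contribution of this note is to
show that so little suffices, and to give the direct arguments in the
appendices. No result of the works just mentioned is assumed.

\medskip

After the statement of the results, notation is fixed in
Section~\ref{s.prelim}. Sections~\ref{s.convex} and~\ref{s.CRC} contain the
lemmas, and the two main theorems are proved in Section~\ref{s.sl}. The
appendices (Sections~\ref{s.ax1} and~\ref{s.ax2}) concern arbitrary Coxeter
groups and are not used in the main proof. Statements of~\cite{ABR} are
numbered as in its revised version of February 2006.

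\subsection{Main Results: Simply Laced Groups}

Attach the root $w\al_s$ to the step from $w$ to $ws$. In these terms the
second axiom of~\cite{ABR} reads as follows.
\begin{itemize}
\item[$(B)$] {\it For $w\in\K$ and $s\in S$, the coefficients $a_s(w)$ and
$b_s(w)$ depend only on the root $w\al_s$.}
\end{itemize}
In the next two statements $W$ is simply laced, and a functional is an
additive map from the root lattice to $F$. Genericity is explained in
Definition~\ref{d.gen}.

\begin{thm}\label{m.1}{\rm (\cite[Theorem 7.4]{ABR}; see
Theorem~\ref{t.f2rep})}
If $\K$ is nonempty and convex and $f$ is a $\K$-generic functional, then
$a_s(w)=1/f(w\al_s)$ are the diagonal coefficients of a minimal AY
representation of $W$ on $V_\K$. The coefficients $b_s(w)$ may be chosen in
any way compatible with Axioms $(A)$, $(B)$ and the relations $\rho_s^2=1$.
\end{thm}

\begin{thm}\label{m.2}{\rm (cf.\ \cite[Theorem 7.5]{ABR}; see
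Theorem~\ref{t.rep2f})}
Let $(\rho,\K)$ be a minimal AY pair for $W$. If some $v\in\K$ has
$a_s(v)\ne0$ for all $s\in S$, then there is a $\K$-generic functional $f$
with $a_s(w)=1/f(w\al_s)$ for all $w\in\K$ and $s\in S$.
\end{thm}

Theorem~\ref{m.2} is somewhat stronger than the original, since Axiom $(B)$
is not assumed and nonvanishing is required at one element only. The Hecke
algebra versions~\cite[Theorems 8.4 and 8.5]{ABR} are proved at the same time.

\subsection{Main Results: General Coxeter Groups}

The lemmas also lead quickly to the results of~\cite{ABR} on the equivalence
of the two axioms and on Kazhdan's question whether the diagonal coefficients
determine the character \cite[Theorems 5.2 and 12.1]{ABR}.

\begin{thm}{\rm (see Theorems~\ref{t.AB} and~\ref{t.rescale} and
Corollary~\ref{t.char})}
For any Coxeter system, a minimal AY representation satisfies Axiom $(B)$
after a rescaling of the basis vectors, and is determined up to rescaling by
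its diagonal coefficients. The diagonal coefficients of any finite
dimensional AY representation determine its character.
\end{thm}


\section{Preliminaries}\label{s.prelim}

The {\em Cayley graph} of $(W,S)$ has the edges $\{w,ws\}$, for $w\in W$ and
$s\in S$. Its distance function is $d(v,w)=\ell(v^{-1}w)$, so that
$d(v,ws)=d(v,w)\pm1$, and geodesics from $v$ to $w$ correspond to reduced
words for $v^{-1}w$. A set is {\em convex} if it contains every geodesic
between two of its elements. In particular, convex sets are connected.

Fix nonzero parameters $q_s\in F$, equal for conjugate generators. A
representation of the {\em Hecke algebra} is a family of operators $\rho_s$
$(s\in S)$ satisfying the quadratic relations
$\rho_s^2=(1-q_s)\rho_s+q_s$ and the braid relations
$\rho_s\rho_t\cdots=\rho_t\rho_s\cdots$, with $m(s,t)$ factors on each side
whenever the order $m(s,t)$ of $st$ is finite. When all $q_s=1$ this is a
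representation of $W$.

The group $W$ acts in the standard way on the real vector space $V$ with
basis $\{\al_s\,|\,s\in S\}$, and $\Phi=\{w\al_s\,|\,w\in W,\ s\in S\}$ is the
set of {\em roots}. Three textbook facts are quoted.
\begin{itemize}
\item[(F1)] Two reduced words for the same element are linked by braid
moves \cite[Theorem 3.3.1]{BB}.
\item[(F2)] The root $w\al_s$ is positive if $\ell(ws)>\ell(w)$, and negative
otherwise \cite[\S5.4]{Hum}.
\item[(F3)] The pair of roots $\pm w\al_s$ and the reflection $wsw^{-1}$
determine each other \cite[\S5.7]{Hum}.
\end{itemize}
The last two serve only in the appendices and in translating to the notation
of~\cite{ABR}.

\medskip

Suppose now that $W$ is {\em simply laced}, that is, $m(s,t)\le3$ for all
$s,t$. Then
\begin{equation}\label{e.action}
s\al_t=\begin{cases}
-\al_s,&\text{if } t=s;\\
\al_t,&\text{if } m(s,t)=2;\\
\al_s+\al_t,&\text{if } m(s,t)=3,
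\end{cases}
\end{equation}
so $W$ preserves the {\em root lattice} $Q=\bigoplus_s\ZZ\al_s$. For simply
laced groups we take all $q_s$ equal to one parameter $q$ (as they must be if
$W$ is irreducible), put $h:=1-q$, and treat two settings together.
\begin{itemize}
\item {\em The group}: $q=1$, $R:=F$, and $[k]:=k$ for $k\in R$.
\item {\em The Hecke algebra}: $q$ is an indeterminate, $R:=\ZZ$, and
$[k]:=(1-q^k)/(1-q)$ for $k\in R$.
\end{itemize}
A {\em functional} is an additive map $f:Q\to R$. In both settings the map
$k\mapsto[k]$ is injective, $[0]=0$, $[1]=1$, $[-1]=-1/q$, and
$[k+l]=[k]+[l]-h[k][l]$. For $k,l\ne0$, division by $[k][l]$ gives
\begin{equation}\label{e.add}
x+y-h=xy\,[k+l],\qquad\text{where } x=1/[k],\ y=1/[l].
\end{equation}
In particular, $1/[k]+1/[-k]=h$.


\section{Convexity}\label{s.convex}

Let $(\rho,\K)$ be an AY pair for any Coxeter system, and put $b_s(w):=0$ for
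$w\notin\K$. The {\em weight} of a path in the Cayley graph is the product of
the scalars $b_s(w)$ over its steps $w\to ws$. A path of nonzero weight which
starts in $\K$ stays in $\K$. For $u\in W$ with reduced word $s_1\cdots s_k$
let
$$
\pi_u:=\rho_{s_k}\cdots\rho_{s_1}.
$$
By (F1), this operator depends only on $u$.

\begin{lem}\label{t.weight}
Let $v,w\in\K$ and $u\in W$.
\begin{itemize}
\item[(a)] If $d(v,w)>\ell(u)$, then $C_w$ does not occur in $\pi_uC_v$.
\item[(b)] If $w=vu$, then every geodesic from $v$ to $w$ has the same weight
$\omega(v,w)$, namely the coefficient of $C_w$ in $\pi_uC_v$.
\end{itemize}
\end{lem}
{\bf Proof.}
Expand $\rho_{s_k}\cdots\rho_{s_1}C_v$ by Axiom $(A)$. Each factor either
keeps the index or moves it along an edge. Hence the index ends at distance
at most $k$ from $v$, and at distance $k$ only if every factor moves it.
\qed

\begin{pro}\label{t.convex}
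If $(\rho,\K)$ is minimal, then $\omega(v,w)\ne0$ for all $v,w\in\K$.
Consequently $\K$ is convex, and $b_s(w)\ne0$ whenever $w,ws\in\K$.
\end{pro}
{\bf Proof.}
Fix $v\in\K$. The set $\K':=\{w\in\K\,|\,\omega(v,w)\ne0\}$ contains $v$. Let
$w\in\K'$ and $b_s(w)\ne0$. According as $ws$ is farther from $v$ or nearer
to $v$ than $w$ is,
$$
\omega(v,ws)=\omega(v,w)\,b_s(w)\qquad\text{or}\qquad
\omega(v,w)=\omega(v,ws)\,b_s(ws).
$$
Either way $ws\in\K'$. Thus $V_{\K'}$ is invariant, and $\K'=\K$.
\qed


\section{Coxeter Relations and Coefficients}\label{s.CRC}

The first lemma of this section is for the converse theorem, and the second
is for the construction.

\begin{lem}\label{t.local}
Let $(\rho,\K)$ be a minimal AY pair, $w\in\K$ and $s,t\in S$.
\begin{itemize}
\item[(a)] $a_s(w)\in\{1,-q_s\}$ if and only if $ws\notin\K$.
\item[(b)] If $ws\in\K$, then $a_s(w)+a_s(ws)=1-q_s$, and
\begin{align*}
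a_t(ws)&=a_t(w)&&\text{if } m(s,t)=2,\\
a_t(ws)\,\bigl(a_t(w)-a_s(ws)\bigr)&=a_s(w)\,a_t(w)&&\text{if } m(s,t)=3.
\end{align*}
\item[(c)] If $m(s,t)=3$ and $ws,wt\notin\K$, then $a_s(w)=a_t(w)$.
\end{itemize}
\end{lem}
{\bf Proof.}
Apply the defining relations to $C_w$. In any AY pair, the coefficient of
$C_w$ in the quadratic relation gives
\begin{equation}\label{e.bb}
b_s(w)\,b_s(ws)=\bigl(1-a_s(w)\bigr)\bigl(q_s+a_s(w)\bigr),
\end{equation}
so (a) follows from Proposition~\ref{t.convex}. For (b), take the coefficient
of $C_{ws}$ in the quadratic relation, in $\rho_t\rho_s=\rho_s\rho_t$, and in
$\rho_s\rho_t\rho_s=\rho_t\rho_s\rho_t$. In each case exactly one factor
$\rho_s$ must move the index, and all other factors must keep it. After
cancelling $b_s(w)\ne0$ we obtain, respectively, the first two equations and
$$
a_t(ws)\,a_s(ws)+a_s(w)\,a_t(w)=a_t(w)\,a_t(ws).
$$
In (c), $C_w$ is an eigenvector of $\rho_s$ and of $\rho_t$, so
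$a_s(w)^2a_t(w)=a_s(w)a_t(w)^2$; both eigenvalues are nonzero by (a).
\qed

\begin{lem}\label{t.YB}
Let $X,Y$ be operators with $X^2=hX+q$ and $Y^2=hY+q$, and let $x,y,z\in F$
satisfy $z(x+y-h)=xy$. Then
$$
XYX-YXY=(X-y)(Y-z)(X-x)-(Y-x)(X-z)(Y-y).
$$
\end{lem}
{\bf Proof.}
The terms $-xXY-yYX-xyz$ are common to the two products. What remains of the
right-hand side is
$$
XYX-YXY-z(X^2-Y^2)+(zx+zy-xy)(X-Y),
$$
and $X^2-Y^2=h(X-Y)$.
\qed


\section{Simply Laced Groups and Hecke Algebras}\label{s.sl}

Throughout this section $W$ is simply laced, and $q$, $h$, $R$ and $[k]$ are
as in Section~\ref{s.prelim}. For $\K\subseteq W$ let
\begin{align*}
\Phi_\K&:=\{w\al_s\,|\,s\in S,\ w\in\K,\ ws\in\K\},\\
\Phi_{\partial\K}&:=\{w\al_s\,|\,s\in S,\ w\in\K,\ ws\notin\K\}.
\end{align*}
Reversing a step negates its root, so $\Phi_\K=-\Phi_\K$.

\begin{df}\label{d.gen}{\rm (cf.\ \cite[Definition 7.3]{ABR})}
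A functional $f$ is {\rm $\K$-generic} if:
\begin{itemize}
\item[{\bf (i)}] $f(\al)\notin\{0,1,-1\}$ for $\al\in\Phi_\K$;
\item[{\bf (ii)}] $f(\al)=\pm1$ for $\al\in\Phi_{\partial\K}$;
\item[{\bf (iii)}] $f(w\al_s)=f(w\al_t)$ whenever $w\in\K$, $m(s,t)=3$ and
$ws,wt\notin\K$.
\end{itemize}
\end{df}

\begin{thm}\label{t.f2rep}
Let $\K\subseteq W$ be nonempty and convex, and let $f$ be $\K$-generic. Put
$a(\al):=1/[f(\al)]$ for all roots $\al$ with $f(\al)\ne0$. Let $b:\Phi\to F$
be any function which vanishes outside $\Phi_\K$ and satisfies
\begin{equation}\label{e.norm}
b(\al)\,b(-\al)=\bigl(1-a(\al)\bigr)\bigl(1-a(-\al)\bigr)
\end{equation}
for all $\al\in\Phi_\K$. Then $a_s(w):=a(w\al_s)$ and $b_s(w):=b(w\al_s)$ are
the coefficients of a minimal AY pair $(\rho,\K)$ satisfying Axiom $(B)$.
\end{thm}

\begin{thm}\label{t.rep2f}
Let $(\rho,\K)$ be a minimal AY pair. Suppose that, for some $v\in\K$, each
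$a_s(v)$ has the form $1/[k_s]$ with $0\ne k_s\in R$ (for $q=1$ this just
means $a_s(v)\ne0$). Then there is a $\K$-generic functional $f$ such that
$$
a_s(w)=\frac1{[f(w\al_s)]}\qquad(\forall w\in\K,\ s\in S).
$$
\end{thm}

\noindent{\bf Proof of Theorem~\ref{t.f2rep}.}
Put $C_w:=0$ for $w\notin\K$, and choose $a(\al)$ arbitrarily where
$f(\al)=0$. If exactly one of $w,ws$ lies in $\K$, then $f(w\al_s)=\pm1$ by
(ii), so $w\al_s\notin\Phi_\K$ by (i), and $b(w\al_s)=0$. Hence the given
coefficients define operators $\rho_s$ of the form $(A)$, and
\begin{equation}\label{e.step}
\bigl(\rho_s-a(w\al_s)\bigr)\,C_w=b(w\al_s)\,C_{ws}
\end{equation}
holds for {\em all} $w\in W$, both sides being zero if $w\notin\K$.

We verify the relations on a vector $C_w$ with $w\in\K$. For $s,t\in S$ write
$$
\al:=w\al_s,\qquad\beta:=w\al_t,\qquad x:=a(\al),\qquad y:=a(\beta).
$$
By (i) and (ii), $f$ has no zero on $\Phi_\K\cup\Phi_{\partial\K}$, a set
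which contains $\al$ and $\beta$.

\smallskip\noindent{\em The quadratic relation.}
Let $x':=a(-\al)$, so that $x+x'=h$ by (\ref{e.add}).
Equation~(\ref{e.norm}) holds also when $\al\in\Phi_{\partial\K}$, since then
$b(\al)=0$ and one of $x,x'$ equals $1$. Using (\ref{e.step}) twice,
$$
(\rho_s-x')(\rho_s-x)\,C_w=(1-x)(1-x')\,C_w,
$$
which is $(\rho_s^2-h\rho_s)\,C_w=q\,C_w$.

\smallskip\noindent{\em The relation for $m(s,t)=2$.}
The two geodesics from $w$ to $wst$ carry the roots $\al,\beta$ and
$\beta,\al$. By (\ref{e.step}),
$$
(\rho_t-y)(\rho_s-x)\,C_w=b(\al)\,b(\beta)\,C_{wst}=(\rho_s-x)(\rho_t-y)\,C_w,
$$
which is $\rho_t\rho_sC_w=\rho_s\rho_tC_w$.

\smallskip\noindent{\em The relation for $m(s,t)=3$.}
By (\ref{e.action}), the two geodesics from $w$ to $wsts$ carry the roots
$\al,\al+\beta,\beta$ and $\beta,\al+\beta,\al$. With $z:=a(\al+\beta)$,
equation~(\ref{e.step}) gives
\begin{align*}
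(\rho_s-y)(\rho_t-z)(\rho_s-x)\,C_w
&=b(\al)\,b(\al+\beta)\,b(\beta)\,C_{wsts}\\
&=(\rho_t-x)(\rho_s-z)(\rho_t-y)\,C_w.
\end{align*}
Moreover $f(\al+\beta)\ne0$: if $ws$ or $wt$ lies in $\K$, then
$\al+\beta=ws\al_t=wt\al_s$ belongs to $\Phi_\K\cup\Phi_{\partial\K}$, and
otherwise $f(\al+\beta)=\pm2$ by (ii) and (iii). Therefore $z(x+y-h)=xy$ by
(\ref{e.add}), and Lemma~\ref{t.YB} yields
$\rho_s\rho_t\rho_sC_w=\rho_t\rho_s\rho_tC_w$.

\smallskip
Thus $\rho$ is a representation, and it satisfies Axiom $(B)$ by definition.
By (i) and (\ref{e.norm}), $b$ has no zero on $\Phi_\K$. As $\K$ is
connected, the pair is minimal.
\qed

\noindent{\bf Proof of Theorem~\ref{t.rep2f}.}
The roots $v\al_s$ form a basis of $Q$, so $f(v\al_s):=k_s$ defines a
functional. Call $w\in\K$ {\em good} if $a_t(w)\,[f(w\al_t)]=1$ for all
$t\in S$. Then $v$ is good.

Let $w$ be good and $ws\in\K$. Given $t\in S$, put $k:=f(w\al_s)$,
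$l:=f(w\al_t)$, $x:=a_s(w)=1/[k]$, $y:=a_t(w)=1/[l]$ and $z:=a_t(ws)$.
Lemma~\ref{t.local}(b) and (\ref{e.add}) give:
$$
\begin{array}{lll}
t=s:\qquad & z=h-x, & \text{so } z\,[-k]=1;\\
m(s,t)=2:\qquad & z=y, & \text{so } z\,[l]=1;\\
m(s,t)=3:\qquad & z(x+y-h)=xy,\quad & \text{so } z\,[k+l]=1.
\end{array}
$$
By (\ref{e.action}), the number in brackets is $f(ws\al_t)$ in each line.
Hence $ws$ is good. Since $\K$ is connected (Proposition~\ref{t.convex}), all
its elements are good.

This proves the formula, and shows that $f(w\al_s)\ne0$ for $w\in\K$. Since
$1=1/[1]$ and $-q=1/[-1]$, Lemma~\ref{t.local}(a) now says that
$f(w\al_s)=\pm1$ exactly when $ws\notin\K$. This gives (i) and (ii), and
Lemma~\ref{t.local}(c) gives (iii).
\qed

\begin{rem}\label{r.dict}\rm (The notation of~\cite{ABR})
There $\K$ contains the identity, and the coefficients are indexed by
reflections. If $\al_r$ is the positive root of a reflection $r$ then, by (F2)
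and (F3), the translation is
$$
\dot a_r=a(\al_r),\quad \ddot a_r=a(-\al_r),\quad
\dot b_r=b(\al_r),\quad \ddot b_r=b(-\al_r).
$$
In both theorems $\K$ is convex. So if $id,w\in\K$ and $\ell(ws)<\ell(w)$,
then $ws\in\K$. Hence $\Phi_{\partial\K}$ consists of positive roots, and
Definition~\ref{d.gen} is that of~\cite{ABR}, where $f(\al)$ is written
$\langle f,\al\rangle$.

In \cite[Theorems 7.4 and 8.4]{ABR} one sets $\dot a_r=1/[f(\al_r)]$. The
other coefficients are subject to $\dot a_r+\ddot a_r=1-q$ and
$\dot b_r\ddot b_r=(1-\dot a_r)(1-\ddot a_r)$ for $\al_r\in\Phi_\K$, and to
$\dot b_r=0$ for $\al_r\in\Phi_{\partial\K}$. By (\ref{e.add}), these are
exactly the coefficients of Theorem~\ref{t.f2rep}.

In \cite[Theorems 7.5 and 8.5]{ABR} it is assumed that $\dot a_r\ne0$ for
$\al_r\in\Phi_\K$. With Lemma~\ref{t.local}(a), this makes every
$a_s(id)=\dot a_s$ nonzero. For the Hecke algebra it is further assumed that
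$1-(1-q)/\dot a_s=q^{k_s}$ with $k_s\in\ZZ$, that is, $\dot a_s=1/[k_s]$. So
Theorem~\ref{t.rep2f} applies with $v=id$.

Finally, a functional with real values is the inner product with a unique
vector of $V$, for any given positive definite form. If the $a_s(id)$ are not
real, then the vector in \cite[Theorem 7.5]{ABR} has to be understood as
having coordinates in $F$. This is seen already for $\K=W=\{id,s\}$ and
$\rho_s=\left(\begin{smallmatrix}i&1\\2&-i\end{smallmatrix}\right)$.
\end{rem}


\section{Appendix 1: Comparison of the Axioms}\label{s.ax1}

From here on $(W,S)$ and the parameters $q_s$ are arbitrary.
In~\cite[\S11]{ABR} the next theorem is proved first for dihedral groups, and
is then transported along a chain of dihedral cosets. A single comparison of
coefficients replaces both steps.

\begin{thm}\label{t.AB}{\rm \cite[Theorem 5.2]{ABR}}
Let $(\rho,\K)$ be a minimal AY pair, $v,w\in\K$ and $s,t\in S$. If
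$v\al_s=w\al_t$, then $a_s(v)=a_t(w)$. Hence Axiom $(B)$ holds whenever
equality of two $a$-coefficients implies equality of the corresponding
$b$-coefficients.
\end{thm}
{\bf Proof.}
Let $u:=v^{-1}w$, so that $u\al_t=\al_s$. By (F3) and (F2), $su=ut$ and this
element has length $\ell(u)+1$. Therefore
$$
\pi_u\rho_s\,C_v=\pi_{su}\,C_v=\pi_{ut}\,C_v=\rho_t\pi_u\,C_v.
$$
Since $d(vs,w)=d(v,wt)=\ell(u)+1$, Lemma~\ref{t.weight}(a) shows that $C_w$
does not occur in $\pi_uC_{vs}$ (if $vs\in\K$), and that $C_{wt}$ does not
occur in $\pi_uC_v$. So the coefficient of $C_w$ is $a_s(v)\,\omega(v,w)$ on
the left and $a_t(w)\,\omega(v,w)$ on the right. By
Proposition~\ref{t.convex}, $\omega(v,w)\ne0$.
\qed


\section{Appendix 2: Rescaling and Characters}\label{s.ax2}

The weights of Section~\ref{s.convex} can be absorbed into the basis, which
removes all freedom in the $b$-coefficients.

\begin{thm}\label{t.rescale}
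Let $(\rho,\K)$ be a minimal AY pair and $v\in\K$. In the basis
$C'_w:=\omega(v,w)\,C_w$ the diagonal coefficients are unchanged, and for
$w,ws\in\K$ the other coefficients are
$$
b'_s(w)=\begin{cases}
1,&\text{if } d(v,ws)>d(v,w);\\
\bigl(1-a_s(w)\bigr)\bigl(q_s+a_s(w)\bigr),&\text{if } d(v,ws)<d(v,w).
\end{cases}
$$
In this basis Axiom $(B)$ holds.
\end{thm}
{\bf Proof.}
The $C'_w$ form a basis by Proposition~\ref{t.convex}. In the first case
$\omega(v,ws)=\omega(v,w)\,b_s(w)$, so $b'_s(w)=1$. In the second case the
same argument gives $b'_s(ws)=1$, and (\ref{e.bb}) applies.

For $w\in\K$, the root $w\al_s$ determines $a_s(w)$ by Theorem~\ref{t.AB},
and $q_s$ by (F3). It thus determines whether $ws\in\K$, by
Lemma~\ref{t.local}(a). By (F2), the sign of $v^{-1}w\al_s$ decides between
the two cases. So $b'_s(w)$ depends only on $w\al_s$.
\qed

The following is proved in \cite[Theorem 12.1]{ABR} under the assumption of
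Axiom $(B)$.

\begin{cor}\label{t.char}
Let $(\rho,\K)$ be an AY pair with $\K$ finite. The trace of any product of
the operators $\rho_s$ is determined by the coefficients $a_s(w)$, and is a
polynomial over $\ZZ$ in these coefficients and the parameters $q_s$.
\end{cor}
{\bf Proof.}
Split $\K$ into the strong components of the directed graph whose arcs are
the steps $w\to ws$ with $b_s(w)\ne0$. For a suitable order of the components
all $\rho_s$ are block triangular, and the diagonal blocks form minimal AY
pairs. The trace is the sum of the traces on the blocks, and
Theorem~\ref{t.rescale} expresses each of these as a polynomial of the
required kind. By Proposition~\ref{t.convex}, two neighbours $w,ws\in\K$ lie
in the same component exactly when $b_s(w)\,b_s(ws)\ne0$. By (\ref{e.bb}),
the components are therefore determined by the $a$-coefficients as well.
\qed


\begin{thebibliography}{99}

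\bibitem{ABR}
R.\ M.\ Adin, F.\ Brenti and Y.\ Roichman,
{\em A unified construction of Coxeter group representations},
Adv.\ in Appl.\ Math.\ 37 (2006), 31--67; arXiv:math/0309364.

\bibitem{BB}
A.\ Bj\"orner and F.\ Brenti,
{\em Combinatorics of Coxeter Groups},
Graduate Texts in Math.\ 231, Springer, 2005.

\bibitem{Cher}
I.\ Cherednik,
{\em Double affine Hecke algebras and difference Fourier transforms},
Invent.\ Math.\ 152 (2003), 213--303.

\bibitem{Hum}
J.\ E.\ Humphreys,
{\em Reflection Groups and Coxeter Groups},
Cambridge Univ.\ Press, 1990.

\bibitem{J}
M.\ Jimbo,
{\em A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the
Yang-Baxter equation},
Lett.\ Math.\ Phys.\ 11 (1986), 247--252.

\bibitem{La}
A.\ Lascoux,
{\em The symmetric group}, lecture notes, 2002.

\bibitem{LLT}
A.\ Lascoux, B.\ Leclerc and J.-Y.\ Thibon,
{\em Flag varieties and the Yang-Baxter equation},
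Lett.\ Math.\ Phys.\ 40 (1997), 75--90; arXiv:q-alg/9607015.

\bibitem{OV}
A.\ Okounkov and A.\ Vershik,
{\em A new approach to representation theory of symmetric groups},
Selecta Math.\ (N.S.) 2 (1996), 581--605.

\bibitem{PdA}
L.\ Poulain d'Andecy,
{\em Young tableaux and representations of Hecke algebras of type ADE},
arXiv:1605.04125.

\bibitem{Ram}
A.\ Ram,
{\em Affine Hecke algebras and generalized standard Young tableaux},
J.\ Algebra 260 (2003), 367--415; arXiv:math/0401329.
An earlier version is {\em Calibrated representations of affine Hecke
algebras}, arXiv:math/0401323.

\bibitem{Y}
C.\ N.\ Yang,
{\em Some exact results for the many-body problem in one dimension with
repulsive delta-function interaction},
Phys.\ Rev.\ Lett.\ 19 (1967), 1312--1315.

\end{thebibliography}

\end{document}
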